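\documentclass[a4paper,10pt]{amsart}
\usepackage{microtype,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bff}{{\bf f}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The diffraction theory of regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the diffraction spectrum of an arbitrary complex-valued regular sequence and determine its structure, without assuming boundedness, positivity, primitivity or non-degeneracy. The normalised periodograms converge in logarithmic mean, and all of their limit points have the same spectral type. Each limit splits into finitely many pieces of pure type, and an algorithm reads these types off the linear representation. For irreducible sequences we prove a strict uncertainty principle: unless the sequence is eventually periodic, the dimensions of its diffraction and of the ghost measure of its squared modulus add up to more than one.
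\end{abstract}

\maketitle

\section{Introduction}

Let $k\geqslant2$ be an integer. Following Allouche and Shallit \cite{AS}, a complex sequence $f=(f(m))_{m\geqslant0}$ is \emph{$k$-regular} if its $k$-kernel, the set of subsequences $(f(k^\ell m+r))_{m\geqslant0}$ with $\ell\geqslant0$ and $0\leqslant r<k^\ell$, spans a finite-dimensional complex vector space $\mathcal{V}_k(f)$. When the kernel is finite, $f$ is automatic. Digit sums, polynomials and Stern's diatomic sequence are regular and unbounded.

The long-range order of an automatic sequence is measured by its diffraction, the Fourier transform of its autocorrelation \cite{BG}. Diffraction separates the paperfolding sequence (pure point) from the Thue--Morse sequence (singular continuous) and the Rudin--Shapiro sequence (absolutely continuous). The general theory is due to Queff\'elec \cite{Q}, who expressed the spectrum of a constant-length substitution through finitely many measures invariant under multiplication by $k$. Bartlett \cite{Ba} extended her description and turned it into an algorithm. Baake, G\"ahler and Ma\~nibo \cite{BGM} developed an approach through exact renormalisation equations. All of this rests on a finite alphabet and on frequencies of patterns, neither of which is available for a general regular sequence.

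Coons, Evans and Ma\~nibo \cite{CEM} pointed to the lack of a natural diffraction measure for unbounded regular sequences. Building on work of Baake and Coons \cite{BC}, they studied instead the limiting distribution of the mass of $f$ between consecutive powers of $k$. These limits are now called \emph{ghost measures}. With Gohlke \cite{CEGM}, they parametrised the ghost measures of non-negative, non-degenerate sequences, and obtained purity and classification results under further hypotheses. A ghost measure, however, records where a sequence is large and not how it oscillates. For the $\{0,1\}$-valued versions of the three sequences above, it is Lebesgue measure each time.

In this paper, we show that every regular sequence does have a diffraction spectrum, we describe and compute its Lebesgue decomposition, and we relate it to the ghost measure.

Write $\TT=\mathbb{R}/\ZZ$, let $\lambda$ be Lebesgue measure on $\TT$, and set $z=\ee(\theta):=\exp(2\pi\mathrm{i}\theta)$. Throughout, $f$ is a $k$-regular sequence that is not identically zero. Put
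\[
E(N)=E_f(N):=\sum_{m<N}|f(m)|^2,\qquad P_N:=\Big|\sum_{m<N}f(m)z^m\Big|^2\lambda,\qquad \sigma_N:=\frac{P_N}{E(N)},
\]
ignoring the finitely many $N$ with $E(N)=0$. The $\sigma_N$ are probability measures, and their Fourier coefficients are the normalised autocorrelations of $f$.

\begin{definition}
A \emph{diffraction measure} of $f$ is a weak limit point of $(\sigma_N)$ as $N\to\infty$.
\end{definition}

For a bounded sequence of positive mean square this is the usual notion, up to normalisation and the reflection $\theta\mapsto-\theta$. For the indicator of a set of density zero it is the counting diffraction of Humeniuk, Ramsey and Strungaru \cite{HRS}.

Even for automatic sequences, $(\sigma_N)$ need not converge. Our first result says that this does not affect the spectral type, and that there is a canonical average. We write $\alpha=\alpha_{\rm pp}+\alpha_{\rm sc}+\alpha_{\rm ac}$ for the Lebesgue decomposition of a measure, and $\alpha_{\rm s}=\alpha_{\rm pp}+\alpha_{\rm sc}$.

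\begin{theorem}\label{main1}
Let $f$ be a non-zero $k$-regular sequence. Then the weak limit
\[
\sigma_f:=\lim_{N\to\infty}\frac1{\log N}\sum_{M\leqslant N}\frac{\sigma_M}{M}
\]
exists. The Fourier coefficients of $\sigma_f$, and those of each of its three Lebesgue components, form $k$-regular sequences. Moreover, there is a $C>0$ such that every diffraction measure $\sigma$ of $f$ satisfies
\[
C^{-1}(\sigma_f)_{\rm s}\leqslant\sigma_{\rm s}\leqslant C(\sigma_f)_{\rm s}\quad\text{and}\quad
C^{-1}(\sigma_f)_{\rm ac}(\TT)\leqslant\sigma_{\rm ac}(\TT)\leqslant C(\sigma_f)_{\rm ac}(\TT).
\]
\end{theorem}

To describe these measures, choose a basis $f=f_1,\ldots,f_d$ of $\mathcal{V}_k(f)$ from the kernel, set $\bff=(f_1,\ldots,f_d)^T$, and define the digit matrices $\bB_0,\ldots,\bB_{k-1}$ by
\begin{equation}\label{eq:rep}
\bff(km+a)=\bB_a\,\bff(m).
\end{equation}
Let $S\theta=k\theta$ on $\TT$, and fix a probability measure $\omega$ on $\ZZ[1/k]/\ZZ$ that charges every point. We say that a measure $\alpha$ \emph{has dimension} $s$, and write $\dim\alpha=s$, if $\log\alpha([x-r,x+r])/\log r\to s$ as $r\to0$ for $\alpha$-almost every $x$.

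\begin{theorem}\label{main2}
Let $f$ be a non-zero $k$-regular sequence. There are distinct ergodic $S$-invariant probability measures $\nu_1,\ldots,\nu_t$, with $t\leqslant d$, such that $\sigma_f$ and every diffraction measure of $f$ have the form
\[
\sigma=\sigma^{(1)}+\cdots+\sigma^{(t)},\qquad 0\neq\sigma^{(i)}\ll\omega*\nu_i .
\]
For each $i$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\nu_i$ lives on a periodic orbit, and $\sigma^{(i)}$ is pure point with rational atoms.
\item[(b)] $\nu_i$ is singular continuous, $\sigma^{(i)}$ has a H\"older continuous distribution function, and $0<\dim\sigma^{(i)}=\dim\nu_i<1$.
\item[(c)] $\nu_i=\lambda$, and $\sigma^{(i)}$ is absolutely continuous.
\end{enumerate}
There is an algorithm which, given $\bff(0)$ and the $\bB_a$ with algebraic entries, computes $t$, the Fourier coefficients of each $\nu_i$, and the case to which it belongs. In particular, the spectral type of such a sequence is decidable.
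\end{theorem}

Call $f$ \emph{irreducible} if the $\bB_a$ have no common invariant subspace other than $0$ and $\CC^d$. By a \emph{ghost measure of $|f|^2$} we mean a weak limit point of
\[
\frac1{E(k^n)}\sum_{m<k^n}|f(m)|^2\,\delta_{m/k^n}.
\]
This is the construction of \cite{CEM}, with $[0,k^n)$ in place of $[k^n,k^{n+1})$. The ghost measure describes $f$ in position and the diffraction describes it in frequency. They cannot both be too concentrated.

\begin{theorem}\label{main3}
Let $f$ be an irreducible $k$-regular sequence that is not eventually periodic. Let $\sigma$ be $\sigma_f$ or a diffraction measure of $f$, and let $\mu$ be a ghost measure of $|f|^2$. Then $\sigma$ and $\mu$ are continuous and of pure type, their dimensions exist, and
\[
\dim\mu+\dim\sigma>1 .
\]
\end{theorem}

This is in the spirit of the fractal uncertainty principle for discrete Cantor sets of Dyatlov and Jin \cite{DJ}. Here, however, both measures may have full support, and the proof is by entropy. We also obtain a spectral version of Cobham's theorem.

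\begin{corollary}\label{cor:cobham}
Let $f$ be $k$-regular and $g$ be $l$-regular, both non-zero, with $k$ and $l$ multiplicatively independent. Then $(\sigma_f)_{\rm sc}\perp(\sigma_g)_{\rm sc}$. If $\sigma_f$ is purely singular continuous, then
\[
\sum_{m<N}f(m)\overline{g(m)}=o\Big(\sqrt{E_f(N)E_g(N)}\Big).
\]
\end{corollary}

Matrix-valued spectral measures and the form $\omega*\nu$ come from Queff\'elec's theory, and peripheral eigenvalues are used to organise limit points in \cite{CEGM}. In place of pattern frequencies we use a completely positive map, normalised as in the theories of Kusuoka measures \cite{Ku,JOP} and finitely correlated states \cite{FNW}.

The paper is arranged as follows. Theorem~\ref{main1} is proved in Section~\ref{sec:f}. Section~\ref{sec:irr} treats irreducible families of matrices, from which Section~\ref{sec:leb} assembles Theorem~\ref{main2} and Corollary~\ref{cor:cobham}. Theorem~\ref{main3} is proved in Section~\ref{sec:up}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:cr} some questions.

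\section{A natural diffraction measure associated with $f$}\label{sec:f}

In this section we prove Theorem~\ref{main1}. For $r=\sum_{i<n}a_ik^i$ with digits $a_i$, write $\bB_{r,n}=\bB_{a_0}\cdots\bB_{a_{n-1}}$, so that $\bff(k^nm+r)=\bB_{r,n}\bff(m)$. Set
\[
\bB(z):=\sum_{a=0}^{k-1}\bB_az^a,\qquad \Phi(\bY):=\sum_{a=0}^{k-1}\bB_a\bY\bB_a^* .
\]
Let $\rho$ be the spectral radius of the linear map $\Phi$, let $j+1$ be the largest size of a Jordan block of $\Phi$ with eigenvalue of modulus $\rho$, and put $c_n:=n^j\rho^n$. We first show that $E$ always grows at this rate, which is why no non-degeneracy condition is needed.

\begin{lemma}\label{lem:growth}
One has $\rho\geqslant1$, and $E(k^n)\asymp c_n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have $\tr\Phi^n(\bff(m)\bff(m)^*)=\sum_{r<k^n}|\bff(k^nm+r)|^2$. Taking $m=0$ gives $E(k^n)=O(\|\Phi^n\|)$. Hence $\rho\geqslant1$ and $\|\Phi^n\|\asymp c_n$.

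Conversely, the $f_i$ are linearly independent, so the vectors $\bff(m)$ with $m<k^s$ span $\CC^d$ for some $s$. Then $\bI$ is bounded by a multiple of $\sum_{m<k^s}\bff(m)\bff(m)^*$. As $\Phi$ preserves positivity,
\[
\|\Phi^n\|=O\big(\tr\Phi^n(\bI)\big)=O\Big(\sum_{m<k^{n+s}}|\bff(m)|^2\Big)=O\big(E(k^{n+s+\ell})\big)
\]
for a fixed $\ell$, the last step because each $f_i$ lies in the kernel. Since $c_{n+1}\asymp c_n$, the lemma follows.
\end{proof}

A \emph{matrix measure} is a $d\times d$ matrix $\Sigma$ of finite complex Borel measures on $\TT$, with Fourier coefficients $\widehat\Sigma(h)=\int z^{-h}\,{\rm d}\Sigma$. It is \emph{positive} if its values are positive semi-definite, and then its entries are dominated by $\tr\Sigma$. Define the pull-back $S^*$ and the renormalisation operator $R$ by
\[
\int\varphi\,{\rm d}S^*\Sigma=\int\frac1k\sum_{S\theta=w}\varphi(\theta)\,{\rm d}\Sigma(w),\qquad R\Sigma:=\bB(z)\,(S^*\Sigma)\,\bB(z)^* .
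\]
The operator $R$ is weakly continuous and preserves positivity. It commutes with taking each Lebesgue component, and with restriction to any Borel set $A$ satisfying $S^{-1}A=A$. If ${\bf F}_m(z)=\sum_{i<m}\bff(i)z^i$, then \eqref{eq:rep} gives ${\bf F}_{km}(z)=\bB(z){\bf F}_m(z^k)$, and so
\begin{equation}\label{eq:PR}
P_{mk^n}=\big(R^n({\bf F}_m{\bf F}_m^*\lambda)\big)_{11}.
\end{equation}
On Fourier coefficients,
\begin{equation}\label{eq:Rhat}
\widehat{R\Sigma}(h)=\sum_{\substack{0\leqslant a,b<k\\ k\mid h-a+b}}\bB_a\,\widehat\Sigma\Big(\frac{h-a+b}k\Big)\bB_b^* .
\end{equation}
The indices on the right have modulus at most $1$ if $|h|\leqslant1$, and less than $|h|$ otherwise. Thus, for each $H\geqslant1$, $R$ acts on the coefficients with $|h|\leqslant H$ by a finite matrix, whose non-zero eigenvalues do not depend on $H$. Let $Z$ consist of $1$ and those $\zeta$ with $|\zeta|=1$ for which $\zeta\rho$ is such an eigenvalue.

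Let $\cE$ be the span of the matrix measures with $R\Sigma=\zeta\rho\Sigma$ for some $\zeta\in Z$, and let $\cE_{11}$ be the space of $(1,1)$ entries of elements of $\cE$.

\begin{lemma}\label{lem:E}
The space $\cE_{11}$ is finite-dimensional and closed under taking Lebesgue components. For $\Sigma\in\cE$, the entries of $(\widehat\Sigma(h))_{h\geqslant0}$ are $k$-regular.
\end{lemma}

\begin{proof}
By \eqref{eq:Rhat}, an eigenmeasure for a given non-zero eigenvalue is determined by its coefficients at $0$ and $\pm1$. Its Lebesgue components satisfy the same equation. For $0\leqslant c\leqslant k$, Eq.~\eqref{eq:Rhat} expresses $\widehat\Sigma(kh+c)$ linearly in $\widehat\Sigma(h)$ and $\widehat\Sigma(h+1)$. So the pair $(\widehat\Sigma(h),\widehat\Sigma(h+1))$ satisfies recursions of the form \eqref{eq:rep}.
\end{proof}

\begin{lemma}\label{lem:asymp}
For every positive matrix measure $\Sigma$, there are matrix measures $\Sigma_\zeta$ with $R\Sigma_\zeta=\zeta\rho\Sigma_\zeta$ such that, weakly,
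\[
c_n^{-1}R^n\Sigma-\sum_{\zeta\in Z}\zeta^n\Sigma_\zeta\longrightarrow0 .
\]
The measure $\Sigma_1$ is positive.
\end{lemma}

\begin{proof}
The measures $c_n^{-1}R^n\Sigma$ are positive with zeroth coefficient $c_n^{-1}\Phi^n(\widehat\Sigma(0))$, so they are bounded. For large $n$, each entry of $\widehat{R^n\Sigma}(h)$ is an exponential polynomial in $n$, whose roots are among the eigenvalues described above. It is $O(n^j\rho^n)$. A non-zero linear combination of sequences $\zeta^n$ with $|\zeta|=1$ does not tend to zero, so no term of higher order occurs. The entry therefore equals $c_n(\sum_{\zeta\in Z}\alpha_\zeta\zeta^n+o(1))$ for some constants $\alpha_\zeta$.

Consequently the Ces\`aro means of $\zeta^{-n}c_n^{-1}R^n\Sigma$ converge weakly to a matrix measure $\Sigma_\zeta$, which is positive for $\zeta=1$, and the asymptotic formula holds. The eigenvalue equation follows from $c_{n+1}/c_n\to\rho$.
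\end{proof}

To handle the values of $N$ between powers of $k$, we use a monotonicity property. For a complex measure $\alpha$, put
\[
\alpha^\flat:=\alpha_{\rm s}+\alpha_{\rm ac}(\TT)\,\lambda .
\]
The map $\alpha\mapsto\alpha^\flat$ is linear, positive and continuous in total variation.

\begin{lemma}\label{lem:mono}
Let $M_i\leqslant N_i$ and $t_i>0$. If $t_iP_{M_i}\to\alpha$ and $t_iP_{N_i}\to\gamma$ weakly, then $\alpha^\flat\leqslant\gamma^\flat$.
\end{lemma}

\begin{proof}
Let $u_i$ and $v_i$ be the sums of $t_i^{1/2}f(m)z^m$ over $m<M_i$ and over $M_i\leqslant m<N_i$. Both are bounded in $L^2$. Along a subsequence, $|v_i|^2\lambda\to\beta$ and $v_i\overline{u_i}\lambda\to\kappa$, so that $\gamma=\alpha+\beta+\kappa+\overline\kappa$. Now $\widehat\kappa(h)=0$ for all $h\leqslant0$. By the theorem of F.~and M.~Riesz, $\kappa$ is absolutely continuous, and it has total mass zero. Hence $\gamma^\flat=\alpha^\flat+\beta^\flat$.
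\end{proof}

Apply Lemma~\ref{lem:asymp} to $\bff(0)\bff(0)^*\lambda$, and call the resulting eigenmeasures $\Theta_\zeta$. Put $\tau_\zeta=(\Theta_\zeta)_{11}$, $\Theta=\Theta_1$ and $\tau=\tau_1$. By \eqref{eq:PR},
\begin{equation}\label{eq:Pkn}
c_n^{-1}P_{k^n}-\sum_{\zeta\in Z}\zeta^n\tau_\zeta\longrightarrow0 .
\end{equation}

\begin{proposition}\label{prop:compare}
There is a $C>0$ with $C^{-1}\tau^\flat\leqslant\sigma^\flat\leqslant C\tau^\flat$ for every diffraction measure $\sigma$ of $f$.
\end{proposition}

\begin{proof}
For $n\in\ZZ$, let $g_n=\sum_\zeta\zeta^n\tau_\zeta^\flat$. Choose $m_i\to\infty$ with $\zeta^{m_i}\to1$ for all $\zeta\in Z$. Using \eqref{eq:Pkn} along $n+m_i$ and $n+1+m_i$, together with Lemma~\ref{lem:mono}, we find
\[
0\leqslant g_n\leqslant\rho\,g_{n+1}.
\]
The Ces\`aro means of $\zeta^{-n}g_n$ tend to $\tau_\zeta^\flat$ in total variation. So $|\tau_\zeta^\flat|\leqslant\tau^\flat$, and $g_n\leqslant|Z|\tau^\flat$. For the reverse bound, take a polynomial $\sum_sq_sx^s$ which equals $1$ at $x=1$ and vanishes at $\zeta^{-1}$ for the other $\zeta\in Z$. Then
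\[
\tau^\flat=\sum_sq_s\,g_{n-s}\leqslant\Big(\sum_s|q_s|\rho^s\Big)g_n .
\]
Thus $g_n\asymp\tau^\flat$ uniformly in $n$.

Now let $\sigma_{N_i}\to\sigma$ with $k^{n_i}\leqslant N_i<k^{n_i+1}$. Pass to a subsequence along which every $\zeta^{n_i}$ converges and $E(N_i)/c_{n_i}\to b$. By Lemma~\ref{lem:growth}, $b$ lies between two positive constants depending only on $f$. Eq.~\eqref{eq:Pkn} and two applications of Lemma~\ref{lem:mono} give
$\lim g_{n_i}\leqslant b\,\sigma^\flat\leqslant\rho\lim g_{n_i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal C\subseteq\cE_{11}$ be the closed convex hull of those diffraction measures that lie in $\cE_{11}$. It suffices to show that $\sigma_f$ exists and lies in $\mathcal C$. Indeed, Lemma~\ref{lem:E} then gives the regularity statements, and Proposition~\ref{prop:compare} gives $\sigma_f^\flat\asymp\tau^\flat\asymp\sigma^\flat$, which contains both inequalities.

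Fix $m\geqslant1$. By \eqref{eq:PR} and Lemma~\ref{lem:asymp}, $c_n^{-1}P_{mk^n}$ is asymptotic to $\sum_\zeta\zeta^n\alpha_\zeta$ for some $\alpha_\zeta\in\cE_{11}$. Let $K$ be the compact group generated by $(\zeta)_{\zeta\in Z}$. Each $x\in K$ is a limit point of $(\zeta^n)_\zeta$ as $n\to\infty$. So, by Lemma~\ref{lem:growth}, $\sum_\zeta x_\zeta\alpha_\zeta$ has mass bounded away from zero, and its normalisation is a diffraction measure that depends continuously on $x$. The powers of $(\zeta)_\zeta$ are equidistributed in $K$. Hence $(\sigma_{mk^n})_n$ has a Ces\`aro limit $\overline\sigma_m\in\mathcal C$.

Next fix a large $s$, and write $M=mk^n+r$ with $k^s\leqslant m<k^{s+1}$ and $0\leqslant r<k^n$. For non-zero $u,v\in L^2$, the densities $|u|^2/\|u\|_2^2$ and $|v|^2/\|v\|_2^2$ differ in $L^1$ by at most $4\|u-v\|_2/\|u\|_2$. Therefore, in total variation,
\[
\|\sigma_M-\sigma_{mk^n}\|\leqslant4\bigg(\frac{E((m+1)k^n)-E(mk^n)}{E(k^{n+s})}\bigg)^{1/2}.
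\]
For fixed $n$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:growth} give
\[
\sum_{m,r}\frac{\|\sigma_M-\sigma_{mk^n}\|}{M}\leqslant4\bigg(\sum_{m\geqslant k^s}\frac1{m^2}\bigg)^{1/2}\bigg(\frac{E(k^{n+s+1})}{E(k^{n+s})}\bigg)^{1/2}=O(k^{-s/2}),
\]
uniformly in $n$ and $s$. Also $\sum_r1/M\to\log(1+1/m)$ as $n\to\infty$. So every weak limit point of the logarithmic means is within $O(k^{-s/2})$, in total variation, of
\[
\sum_{k^s\leqslant m<k^{s+1}}\log_k(1+1/m)\,\overline\sigma_m\in\mathcal C .
\]
Letting $s\to\infty$ shows that there is only one limit point, and that it lies in $\mathcal C$.
\end{proof}

\section{An invariant measure associated with an irreducible family}\label{sec:irr}

Here we construct the measures $\nu_i$ of Theorem~\ref{main2}. A family $\cW=(\bW_0,\ldots,\bW_{k-1})$ of $d'\times d'$ matrices is \emph{irreducible} if its members are not all zero and have no non-trivial common invariant subspace. We define $\bW_{r,n}$, $\bW(z)$, $\Phi_\cW$, $\rho_\cW$ and $R_\cW$ as before.

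We use the Perron--Frobenius theorem of Evans and H\o egh-Krohn \cite{EH}. It says that for an irreducible family, $\rho_\cW$ is a positive eigenvalue of $\Phi_\cW$, whose eigenspace is spanned by one positive definite matrix. The same holds for the adjoint map, with eigenvector $\bG$, say. Replacing $\bW_a$ by $\rho_\cW^{-1/2}\bG^{1/2}\bW_a\bG^{-1/2}$, we obtain the \emph{normalised} form of the family, in which
\begin{equation}\label{eq:norm}
\sum_a\bW_a^*\bW_a=\bI,\qquad\sum_a\bW_a\bX\bW_a^*=\bX,\qquad\bX>0,\quad\tr\bX=1 .
\end{equation}
Conjugate families have unitarily equivalent normalised forms. In the rest of this section, $\cW$ is irreducible and normalised.

\begin{proposition}\label{prop:nu}
The matrix measures fixed by $R_\cW$ are the multiples of one positive measure $\Gamma$ with $\widehat\Gamma(0)=\bX$. The probability measure $\nu_\cW:=\tr\Gamma$ is $S$-invariant and ergodic, and its Fourier coefficients are $k$-regular.
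\end{proposition}

\begin{proof}
Any limit point of the Ces\`aro means of $R_\cW^n(\bX\lambda)$ is a positive fixed measure with zeroth coefficient $\bX$. If $\Gamma$ is any fixed measure, then $\widehat\Gamma(0)$ is a multiple of $\bX$, and \eqref{eq:Rhat} gives
\begin{equation}\label{eq:G1}
\widehat\Gamma(1)=\sum_{a=0}^{k-2}\bW_{a+1}\widehat\Gamma(0)\bW_a^*+\bW_0\widehat\Gamma(1)\bW_{k-1}^* .
\end{equation}
All $\bW_a$ are contractions. If $\bW_0$ has an eigenvector $v$ with eigenvalue of modulus one, then $\bW_av=0$ for $a\neq0$ by \eqref{eq:norm}, so $d'=1$ and $\bW_{k-1}=0$. In every case, therefore, $\bY\mapsto\bW_0\bY\bW_{k-1}^*$ has spectral radius less than one, and $\widehat\Gamma(0)$ determines $\widehat\Gamma(1)$. It determines $\widehat\Gamma(-1)$ in the same way, and hence $\Gamma$. Regularity follows as in Lemma~\ref{lem:E}.

For every $w\in\TT$, we have $\frac1k\sum_{S\theta=w}\bW(z)^*\bW(z)=\sum_a\bW_a^*\bW_a=\bI$. Taking traces in $\Gamma=R_\cW\Gamma$ thus gives $\int\varphi\circ S\,{\rm d}\nu_\cW=\int\varphi\,{\rm d}\nu_\cW$. Finally, if $S^{-1}A=A$, then $1_A\Gamma$ is fixed. It is then a multiple of $\Gamma$, so $\nu_\cW(A)\in\{0,1\}$.
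\end{proof}

An ergodic $S$-invariant probability measure $\nu$ is uniform on a periodic orbit, or singular continuous, or equal to $\lambda$. By the Shannon--McMillan--Breiman theorem it has dimension $h(\nu)/\log k$, where $h(\nu)$ is its entropy, and this is less than one unless $\nu=\lambda$. By the differentiation theorem for measures, every non-zero positive measure $\alpha\ll\omega*\nu$ has the same dimension. The next lemma shows that $h(\nu_\cW)>0$ whenever $\nu_\cW$ is continuous.

\begin{lemma}\label{lem:holder}
Let $\alpha$ be a positive measure with $k$-regular Fourier coefficients. Then $w_n:=k^{-n}\sum_{0\leqslant h<k^n}|\widehat\alpha(h)|^2$ is linearly recurrent and tends to $\sum_\theta\alpha(\{\theta\})^2$. If $\alpha$ is continuous, there is a $\delta>0$ such that $\alpha(I)=O(|I|^\delta)$ for all intervals $I$.
\end{lemma}

\begin{proof}
The sequence $|\widehat\alpha|^2$ is regular, by taking tensor products. Its sum over $[0,k^n)$ is a linear functional of the $n$th power of the sum of its digit matrices, and so is linearly recurrent. The limit is given by Wiener's lemma. A linearly recurrent sequence that tends to zero does so exponentially fast. If $|I|=k^{-n}$, comparison with the Fej\'er kernel gives
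\[
\alpha(I)=O\Big(k^{-n}\sum_{|h|<k^n}|\widehat\alpha(h)|\Big)=O(w_n^{1/2}).\qedhere
\]
\end{proof}

The pure point case is rigid.

\begin{lemma}\label{lem:pp}
Suppose that $\nu_\cW$ lives on a periodic orbit $O$ of length $p$. If $p\mid n$, then $\bW_{r,n}$ depends only on $r$ modulo $k^p-1$.
\end{lemma}

\begin{proof}
For $w\in O$, let $U_w=\ran\Gamma(\{w\})$, and let $w'$ be the preimage of $w$ in $O$. If $S\theta=w$, then $\Gamma(\{\theta\})=\frac1k\bW(z)\Gamma(\{w\})\bW(z)^*$. So for $v\in U_w$, the vector $\bW(z)v$ lies in $U_{w'}$ when $\theta=w'$, and vanishes at the other preimages of $w$. Finite Fourier inversion gives
\[
\bW_av=\ee(-aw')\,\bW_0v\in U_{w'} .
\]
Hence $\sum_wU_w$ is invariant, and so is the whole space. Iterating gives $\bW_{r,n}v=\ee(-rw)\bW_0^nv$ when $p\mid n$. Since $(k^p-1)w=0$ in $\TT$, we are done.
\end{proof}

\section{The Lebesgue decomposition}\label{sec:leb}

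We return to an arbitrary $f$. A subspace $U\subseteq\CC^d$ is \emph{invariant} if it is preserved by all $\bB_a$. The \emph{factors} of $U$ are the families induced on the successive quotients of a maximal chain of invariant subspaces of $U$. Each factor is irreducible or is the zero family on a line. By the Jordan--H\"older theorem, the factors do not depend on the chain, up to conjugacy and order. A factor $\cW$ is \emph{dominant} if $\rho_\cW=\rho$, and $\nu_\cW$ then refers to its normalised form.

\begin{lemma}\label{lem:factor}
Let $\Sigma\neq0$ be positive with $R\Sigma=\rho\Sigma$. Then $U=\ran\widehat\Sigma(0)$ is invariant and has a dominant factor. Every dominant factor $\cW$ of $U$ satisfies $\nu_\cW\ll\tr\Sigma$.
\end{lemma}

\begin{proof}
Put $\bY=\widehat\Sigma(0)$. From $\bB_a\bY\bB_a^*\leqslant\Phi(\bY)=\rho\bY$ we see that $U$ is invariant. All values of $\Sigma$ lie between $0$ and $\bY$, so we may restrict everything to $U$. After conjugating by $\bY^{1/2}$, we may assume that $\bY=\bI$ and $\sum_a\bB_a\bB_a^*=\rho\bI$.

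Let $\cW$ be the factor acting on $U_1/U_2$. In the orthogonal decomposition $U_2\oplus(U_1\ominus U_2)\oplus U_1^\perp$, the middle block row of $\bB_a$ has the form $(0,\bW_a,{\bf C}_a)$. Hence
\[
\sum_a\bW_a\bW_a^*+\sum_a{\bf C}_a{\bf C}_a^*=\rho\bI .
\]
If $\cW\neq0$, pairing with the eigenvector $\bG$ of the adjoint of $\Phi_\cW$ gives
\[
\sum_a\tr(\bG{\bf C}_a{\bf C}_a^*)=(\rho-\rho_\cW)\tr\bG .
\]
For the top factor, where $U_1=U$, there are no blocks ${\bf C}_a$. So this factor is non-zero and dominant.

For any dominant factor, the last display forces ${\bf C}_a=0$ for all $a$. The projection $\pi$ onto the middle block then satisfies $\pi\bB_a=\bW_a\pi$. Thus $\pi\Sigma\pi^*$ is a non-zero positive eigenmeasure of $R_\cW$ with eigenvalue $\rho_\cW$. By Proposition~\ref{prop:nu}, its trace is equivalent to $\nu_\cW$, and this trace is at most $\tr\Sigma$.
\end{proof}

\begin{proposition}\label{prop:ac}
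In the setting of Lemma~\ref{lem:factor}, $\tr\Sigma\ll\sum_\cW\omega*\nu_\cW$, where the sum runs over the dominant factors of $U$.
\end{proposition}

\begin{proof}
Let the Borel set $A_0$ be null for the right-hand side, and set $A=\bigcup_{m,n\geqslant0}S^{-m}S^nA_0$. This is a Borel set with $S^{-1}A=A$. For each dominant $\cW$, invariance gives
\[
\nu_\cW(S^{-m}S^nA_0)=\nu_\cW(S^{-n}S^nA_0)=\nu_\cW(A_0+k^{-n}\ZZ)=0,
\]
so $\nu_\cW(A)=0$. Suppose that $1_A\Sigma\neq0$. This is a positive eigenmeasure whose zeroth coefficient has range inside $U$. Lemma~\ref{lem:factor} then provides a dominant factor $\cW$ of $U$ with $\nu_\cW(A)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
List the distinct measures $\nu_\cW$, for $\cW$ a dominant factor of $\CC^d$, as $\nu_1,\nu_2,\ldots$. There are at most $d$ of them. Let $A_i$ be the set of points whose $S$-orbit is equidistributed for $\nu_i$. These sets are disjoint, they satisfy $S^{-1}A_i=A_i$ and $\lambda(A_i)\in\{0,1\}$, and $\omega*\nu_i$ is concentrated on $A_i$. By Proposition~\ref{prop:ac}, the measure $\Theta$ of Section~\ref{sec:f} is concentrated on $\bigcup_iA_i$, and $1_{A_i}\tau\ll\omega*\nu_i$.

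Let $\sigma$ be $\sigma_f$ or a diffraction measure, and put $\sigma^{(i)}=1_{A_i}\sigma$. We know that $\sigma^\flat\asymp\tau^\flat$, and $\alpha^\flat(A)=\alpha(A)$ whenever $\lambda(A)\in\{0,1\}$. It follows that
\[
\sigma=\sum_i\sigma^{(i)},\qquad\sigma^{(i)}\ll\omega*\nu_i,\qquad\sigma^{(i)}(\TT)\asymp\tau(A_i).
\]
The measures in the theorem are those $\nu_i$ with $\tau(A_i)>0$. The trichotomy and the dimensions were established in Section~\ref{sec:irr}. H\"older continuity follows from Theorem~\ref{main1} and Lemma~\ref{lem:holder}, applied to $(\sigma_f)_{\rm sc}$.

It remains to give the algorithm. We use exact linear algebra over the algebraic numbers, and the fact that one can decide whether a semi-algebraic system with algebraic coefficients is solvable and, if so, find an algebraic solution \cite{BPR}.

\emph{Step 1: the measures $\nu_i$.} The existence of an invariant subspace of a given dimension is a semi-algebraic question. So we can find the factors, select the dominant ones and normalise them. For each of these, $\bX$ and $\widehat\Gamma(1)$ are found from the linear equations \eqref{eq:norm} and \eqref{eq:G1}. The proof of Lemma~\ref{lem:E} then gives a linear representation of $\widehat{\nu_\cW}$. Equality of two regular sequences is decidable by linear algebra, so we can test whether $\nu_\cW=\nu_{\cW'}$ and whether $\nu_\cW=\lambda$. By Lemma~\ref{lem:holder}, $\nu_\cW$ is continuous exactly when all roots of the minimal recurrence of $(w_n)$ lie in the open unit disc.

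\emph{Step 2: the masses $\tau(A_i)$.} The matrix $\bY=\widehat\Theta(0)$ is the Ces\`aro limit of $c_n^{-1}\Phi^n(\bff(0)\bff(0)^*)$, which is computed from the Jordan form of $\Phi$.

Call a factor \emph{$i$-admissible} if it is not dominant or if its measure is $\nu_i$. There is a largest invariant subspace $U_i$ with only $i$-admissible factors, found as follows. Start from $U=0$. As long as some $i$-admissible factor embeds in $\CC^d/U$, which is a linear problem, replace $U$ by the preimage of the embedded copy. The final space contains every invariant $U'$ with only $i$-admissible factors, since otherwise a minimal invariant subspace of $(U+U')/U$ would allow another step.

Now consider the semi-algebraic system
\begin{equation}\label{eq:system}
\sum_i\bY_i=\bY,\qquad\bY_i\geqslant0,\qquad\Phi(\bY_i)=\rho\bY_i,\qquad\ran\bY_i\subseteq U_i .
\end{equation}
By Lemma~\ref{lem:factor} applied to $1_{A_i}\Theta$, the matrices $\bY_i=\Theta(A_i)$ form a solution. We claim that it is the only one. Let $(\bY_i')$ be another. Along a common subsequence, the Ces\`aro means of $\rho^{-n}R^n(\bY_i\lambda)$ and $\rho^{-n}R^n(\bY_i'\lambda)$ converge to positive eigenmeasures $\Lambda_i$ and $\Lambda_i'$, with zeroth coefficients $\bY_i$ and $\bY_i'$. Both are concentrated on $A_i$, by Proposition~\ref{prop:ac}. By linearity $\sum_i\Lambda_i=\sum_i\Lambda_i'$. Hence $\Lambda_i=\Lambda_i'$ and $\bY_i=\bY_i'$.

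Solving \eqref{eq:system} therefore yields the numbers $\tau(A_i)=(\bY_i)_{11}$ exactly.
\end{proof}

For Corollary~\ref{cor:cobham} we use Host's theorem in the form proved by Hochman and Shmerkin \cite{HS}. If $k$ and $l$ are multiplicatively independent and $\nu$ is ergodic for $S$ with positive entropy, then $\nu$-almost every point is normal in base $l$. The passage from singularity to orthogonality is the argument of Coquet, Kamae and Mend\`es France \cite{CKM}.

\begin{proof}[Proof of Corollary \ref{cor:cobham}]
Normality is preserved by rational translations. So Theorem~\ref{main2}(b) shows that $(\sigma_f)_{\rm sc}$ is concentrated on numbers that are normal in base $l$. On the other hand, $(\sigma_g)_{\rm sc}$ is concentrated on points whose orbits under multiplication by $l$ are equidistributed for measures other than $\lambda$. This proves the first claim.

For the second, let $u_N$ and $v_N$ be the polynomials $\sum_{m<N}f(m)z^m$ and $\sum_{m<N}g(m)z^m$, normalised in $L^2$. Take any subsequence along which $|u_N|^2\lambda\to\sigma$ and $|v_N|^2\lambda\to\sigma'$. By Theorem~\ref{main1}, $\sigma\perp\sigma'$. Given $\varepsilon>0$, choose a continuous $\varphi\colon\TT\to[0,1]$ with $\int\varphi\,{\rm d}\sigma<\varepsilon$ and $\int(1-\varphi)\,{\rm d}\sigma'<\varepsilon$. Splitting $1=\varphi+(1-\varphi)$ and applying the Cauchy--Schwarz inequality gives $\limsup|\int u_N\overline{v_N}\,{\rm d}\lambda|\leqslant2\sqrt\varepsilon$. Parseval's identity completes the proof.
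\end{proof}

\section{An uncertainty principle}\label{sec:up}

In this section we prove Theorem~\ref{main3}. Let $\cW$ be irreducible and normalised. For a word $u=u_1\cdots u_m$ in the digits, write $\bW_u=\bW_{u_1}\cdots\bW_{u_m}$ and
\[
p(u):=\tr(\bW_u\bX\bW_u^*).
\]
By \eqref{eq:norm}, these are the block probabilities of a stationary process $(a_i)_{i\in\ZZ}$, whose law is a Kusuoka measure. The probability of seeing $u$ and then $v$, with $n$ digits in between, is $\tr(\bW_u\Phi_\cW^n(\bW_v\bX\bW_v^*)\bW_u^*)$. The Ces\`aro means of $\Phi_\cW^n(\bY)$ tend to $\tr(\bY)\bX$, so the process is ergodic.

Let $h$ be its entropy, and let $\mu_\cW$ be the law of $\sum_{i\geqslant1}a_{-i}k^{-i}$. Modulo one, this measure is $S$-invariant and ergodic with entropy $h$. So it is of pure type and has dimension $h/\log k$. It is pure point exactly when the process is periodic.

We write $\Ent$ for Shannon entropy. For a non-zero function $\psi$ from $\ZZ/q\ZZ$ to a finite-dimensional Hilbert space, let $\widetilde\psi(s)=q^{-1/2}\sum_r\psi(r)\ee(rs/q)$. Let $[\psi]$ be the probability vector proportional to $\|\psi(\cdot)\|^2$. Let $\mathcal U_q$ be the finite set of uniform distributions on cosets of subgroups of $\ZZ/q\ZZ$.

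\begin{lemma}\label{lem:hirsch}
One has $\Ent([\psi])+\Ent([\widetilde\psi])\geqslant\log q$, and equality implies $[\psi]\in\mathcal U_q$.
\end{lemma}

\begin{proof}
For scalar $\psi$, this is the discrete Hirschman inequality. Przebinda, DeBrunner and \"Ozayd\i n \cite{PDO} showed that its extremisers are the indicators of subgroups, up to translation, modulation and scaling. In general, let $\psi_i$ be the non-zero coordinates of $\psi$ in an orthonormal basis. By Parseval's identity, $[\psi]$ and $[\widetilde\psi]$ are mixtures of the $[\psi_i]$ and the $[\widetilde\psi_i]$ with the same weights. The inequality follows by concavity. If equality holds, then each $\psi_i$ is extremal, and by strict concavity all $[\psi_i]$ coincide.
\end{proof}

We apply this to a block of digits, conditioning on the position of the less significant digits and on the frequency of the more significant ones. The use of two kinds of side information is familiar from quantum information theory; compare \cite{BCCRR}.

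\begin{proposition}\label{prop:up}
One has $\dim\mu_\cW+\dim\nu_\cW\geqslant1$, with equality if and only if one of the two measures is pure point.
\end{proposition}

\begin{proof}
Write $\nu=\nu_\cW$ and ${\rm d}\Gamma=\bH\,{\rm d}\nu$. Then $\bH\geqslant0$, $\tr\bH=1$ and $\int\bH\,{\rm d}\nu=\bX$. Fix $n,m\geqslant1$ and put $q=k^n$. For $w\in[0,1)$ and a word $c$ of length $m$, define
\[
\psi_{w,c}(r):=\ee(rw/q)\,\bW_c\,\bW_{r,n}\,\bH(w)^{1/2}\qquad(0\leqslant r<q),
\]
where matrices carry the Hilbert--Schmidt norm. With $\theta=(w+s)/q$ and $z=\ee(\theta)$,
\[
\widetilde\psi_{w,c}(s)=q^{-1/2}\,\bW_c\,\bW(z)\bW(z^k)\cdots\bW(z^{k^{n-1}})\,\bH(w)^{1/2}.
\]
Give $(w,c,r)$ the law $\|\psi_{w,c}(r)\|^2\,{\rm d}\nu(w)$, and give $(w,c,s)$ the law $\|\widetilde\psi_{w,c}(s)\|^2\,{\rm d}\nu(w)$. By \eqref{eq:norm} and Parseval's identity, these are probability laws with the same marginal on $(w,c)$.

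Integrating out $w$ shows that $(c,r)$ is distributed as $(a_{-m}\cdots a_{-1},r_n)$, where $r_n=\sum_{0\leqslant i<n}a_ik^i$. Hence $\Ent(r\mid c)\to nh$ as $m\to\infty$. Summing over $c$ shows that $\theta$ has law $\tr R_\cW^n\Gamma=\nu$. Since $w=S^n\theta$ and $s$ encodes the first $n$ digits of $\theta$, we have $\Ent(s\mid w)=nh(\nu)$. By Lemma~\ref{lem:hirsch},
\begin{equation}\label{eq:chain}
n\log k\leqslant\Ent(r\mid w,c)+\Ent(s\mid w,c)\leqslant\Ent(r\mid c)+\Ent(s\mid w).
\end{equation}
Letting $m\to\infty$ gives $h+h(\nu)\geqslant\log k$, which is the inequality. If one measure is pure point, equality holds because the other has dimension at most one.

Assume now that $h+h(\nu)=\log k$. Then both gaps in \eqref{eq:chain} tend to zero as $m\to\infty$. From the first gap, Lemma~\ref{lem:hirsch} and compactness of the unit sphere, the distance from $[\psi_{w,c}]$ to $\mathcal U_q$ tends to zero in probability. From the second gap, $\Ent(r\mid c)-\Ent(r\mid w,c)\to0$. By Pinsker's inequality, the distance from $[\psi_{w,c}]$ to the law of $r$ given $c$ also tends to zero in probability. By martingale convergence, the law of $r_n$ given the entire past $(a_i)_{i<0}$ lies in $\mathcal U_q$ almost surely.

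So, for almost every past and every $n$, this conditional law is uniform on a residue class modulo some divisor $D_n$ of $k^n$. Put $D=D_1$ and $D'=k/D$. Reduction modulo $k$ shows that $D=\gcd(D_n,k)$. For a prime $\ell\mid k$, either $v_\ell(D)=v_\ell(k)$ or $v_\ell(D_n)=v_\ell(D)$. In both cases $v_\ell(D_n)\leqslant nv_\ell(D)$, so $D_n\mid D^n$. On the other hand, $\mathbb E\log(k^n/D_n)=nh$ for all $n$, so that $\mathbb E\log D_n=\mathbb E\log D^n$. Thus $D_n=D^n$ almost surely. In particular $D=\gcd(D^2,k)$, which means that $\gcd(D,D')=1$.

We now use that $\cW$ is finite-dimensional. Given a finite past $c$, the probability that $r_{2n}=x+k^ny$, where $0\leqslant x,y<k^n$, equals
\[
p(c)^{-1}\tr\big((\bW_{x,n}^*\bW_c^*\bW_c\bW_{x,n})(\bW_{y,n}\bX\bW_{y,n}^*)\big).
\]
As a matrix indexed by $(x,y)$, this has rank at most $d'^2$. The same holds for its limit, in which we condition on the entire past. That limit is a positive multiple of the indicator of a congruence $x+k^ny\equiv b\pmod{D^{2n}}$. Its non-zero rows are indexed by $x=x_0+D^nx'$ with $0\leqslant x'<D'^n$, and the congruence becomes
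\[
x'+D'^ny\equiv b'\pmod{D^n}.
\]
Since $D$ and $D'$ are coprime, the rows with $x'<\min(D,D')^n$ have disjoint non-empty supports. Hence $\min(D,D')^n\leqslant d'^2$ for all $n$, and so $D\in\{1,k\}$.

If $D=1$ almost surely, then $h=\log k$ and $h(\nu)=0$, so $\nu$ is pure point by Lemma~\ref{lem:holder}. Otherwise, with positive probability the past determines the whole future $(a_i)_{i\geqslant0}$. For all words $c$ and $u$,
\[
p(cu)\leqslant\tr(\bW_c^*\bW_c)\,p(u)\leqslant\|\bX^{-1}\|\,p(c)\,p(u).
\]
So such a future has unconditional probability at least $1/\|\bX^{-1}\|$. A stationary ergodic process with an atom is periodic, and $\mu_\cW$ is pure point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The only factor is $(\bB_a)$ itself. Let $\cW$ be its normalised form and put ${\bf g}=\bG^{1/2}\bff$, so that ${\bf g}(km+a)=\rho^{1/2}\bW_a{\bf g}(m)$. By \eqref{eq:norm} we have $j=0$, and so $E(k^n)\asymp\rho^n$.

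By the proof of Theorem~\ref{main2}, $\sigma$ has the type and dimension of $\nu_\cW$. For $n\geqslant s$ and $r<k^s$, Eq.~\eqref{eq:norm} gives
\[
\sum_{rk^{n-s}\leqslant m<(r+1)k^{n-s}}|{\bf g}(m)|^2=\rho^n\,|\bW_{r,s}\,{\bf g}(0)|^2\leqslant C\rho^n\tr(\bW_{r,s}\bX\bW_{r,s}^*),
\]
because $\bX>0$. The last trace is the probability that $\sum_{i=1}^sa_{-i}k^{-i}=r/k^s$, and $|f|=O(|{\bf g}|)$. Testing against non-negative continuous functions, and letting $n$ and then $s$ tend to infinity, we obtain $\mu\leqslant C'\mu_\cW$. So $\mu$ has the type and dimension of $\mu_\cW$.

By Proposition~\ref{prop:up}, it remains to exclude atoms. If $\nu_\cW$ were pure point, $f$ would be periodic by Lemma~\ref{lem:pp}. If $\mu_\cW$ were pure point, the process would be periodic. Now $\bW_0{\bf g}(0)=\rho^{-1/2}{\bf g}(0)\neq0$, so $p(0^n)>0$ for all $n$, and the process would be constantly zero. Then $\bW_a=0$ for $a\neq0$, and $f(m)=0$ for $m\geqslant1$. Both possibilities are excluded by hypothesis.
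\end{proof}

\section{Some examples and comments on assumptions}\label{sec:ex}

We start with the example that motivated \cite{BC,CEM}. Stern's sequence is defined by $s(0)=0$, $s(1)=1$, $s(2m)=s(m)$ and $s(2m+1)=s(m)+s(m+1)$. In the basis $s(m),s(m+1)$, its digit matrices are
\[
\bB_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\bB_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
They have no common eigenvector, and $\rho=(5+\sqrt{17})/2$. The Perron--Frobenius eigenvector of both $\Phi$ and its adjoint is $\left(\begin{smallmatrix}2&\rho-3\\ \rho-3&2\end{smallmatrix}\right)$, which has positive entries. Solving \eqref{eq:G1} by iteration in this basis shows that $\widehat{\nu_\cW}(1)>0$, so $\nu_\cW\neq\lambda$. By Theorem~\ref{main3}, \emph{Stern's sequence has purely singular continuous diffraction}. By Corollary~\ref{cor:cobham}, it is asymptotically orthogonal to every $l$-regular sequence when $l$ is not a power of two.

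Unbounded sequences can also have absolutely continuous diffraction. Take $k=2$, $\bff(0)=(1,2)^T$ and $\bB(z)=\left(\begin{smallmatrix}1&2z\\2&-z\end{smallmatrix}\right)$. This family is irreducible, and $\bB(z)^*\bB(z)=5\,\bI$ on the unit circle. Hence $E(2^n)\asymp5^n$ and $\nu_\cW=\lambda$.

For a sparse example, let $f$ be the indicator of the integers with ternary digits in $\{0,2\}$. Here $d=1$, the ghost measure is the Cantor measure, and $\sigma_f$ is the Riesz product $\prod_{i\geqslant0}(1+\cos(4\pi3^i\theta))$. Theorem~\ref{main3} gives $\dim\sigma_f>1-\log_32$.

The averaging in Theorem~\ref{main1} cannot be omitted. Let $f(m)=1$ if $m$ has an odd number of binary digits, and $f(m)=(-1)^m$ otherwise. The diffraction measures of this automatic sequence are $x\delta_0+(1-x)\delta_{1/2}$ for $1/3\leqslant x\leqslant2/3$.

Finally, Theorem~\ref{main3} fails without irreducibility, even with a non-strict inequality. Let $f(0)=0$ and $f(m)=2^{\ell(m)}$, where $\ell(m)$ is the length of the run of zeros that follows the leading digit of $m$ in base $4$. This sequence is $4$-regular. Among the integers with $n+1$ digits, each value $\ell<n$ contributes $9\cdot4^{n-1}$ to the sum of squares. So $E(4^n)\asymp n4^n$, and almost all of the mass has $\ell(m)$ large. The ghost measure is thus concentrated on the points $b4^{-i}$ with $b\in\{1,2,3\}$. On the other hand, $\sum_{m<4^n}|f(m+1)-f(m)|^2=O(4^n)$, which gives $\sigma_f=\delta_0$. Both measures are pure point.

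\section{Concluding remarks}\label{sec:cr}

The description of the diffraction of automatic sequences by finitely many ergodic measures thus holds for all regular sequences, and it remains effective. For an irreducible sequence, the ghost measure of $|f|^2$ and the diffraction of $f$ come from one normalised family of matrices, read in position and in frequency.

Several questions remain. Our algorithm determines the spectral type, but gives no closed form for the dimension of a singular continuous component, even for Stern's sequence. The proof of strictness in Theorem~\ref{main3} uses compactness, and an explicit lower bound for $\dim\mu+\dim\sigma-1$ in terms of the matrices would be of interest. One may also ask for a converse to Proposition~\ref{prop:nu}: is every ergodic $S$-invariant probability measure with $k$-regular Fourier coefficients of the form $\nu_\cW$?

\begin{thebibliography}{99}

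\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem{BC} M. Baake and M. Coons, \emph{A natural probability measure derived from Stern's diatomic sequence}, Acta Arith. \textbf{183} (2018), 87--99.

\bibitem{BGM} M. Baake, F. G\"ahler and N. Ma\~nibo, \emph{Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction}, Comm. Math. Phys. \textbf{370} (2019), 591--635.

\bibitem{BG} M. Baake and U. Grimm, \emph{Aperiodic Order. Vol.~1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem{Ba} A. Bartlett, \emph{Spectral theory of $\mathbb Z^d$ substitutions}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1289--1341.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

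\bibitem{BCCRR} M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner, \emph{The uncertainty principle in the presence of quantum memory}, Nature Phys. \textbf{6} (2010), 659--662.

\bibitem{CEGM} M. Coons, J. Evans, P. Gohlke and N. Ma\~nibo, \emph{Spectral theory of regular sequences: parametrisation and spectral characterisation}, arXiv:2307.15185.

\bibitem{CEM} M. Coons, J. Evans and N. Ma\~nibo, \emph{The spectral theory of regular sequences}, arXiv:2009.01402.

\bibitem{CKM} J. Coquet, T. Kamae and M. Mend\`es France, \emph{Sur la mesure spectrale de certaines suites arithm\'etiques}, Bull. Soc. Math. France \textbf{105} (1977), 369--384.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316.

\bibitem{EH} D. E. Evans and R. H\o egh-Krohn, \emph{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. (2) \textbf{17} (1978), 345--355.

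\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. \textbf{144} (1992), 443--490.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{HRS} A. Humeniuk, C. Ramsey and N. Strungaru, \emph{Diffraction of the primes and other sets of zero density}, arXiv:2406.13687.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, \emph{Ergodic theory of Kusuoka measures}, J. Fractal Geom. \textbf{4} (2017), 185--214.

\bibitem{Ku} S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 659--680.

\bibitem{PDO} T. Przebinda, V. DeBrunner and M. \"Ozayd\i n, \emph{The optimal transform for the discrete Hirschman uncertainty principle}, IEEE Trans. Inform. Theory \textbf{47} (2001), 2086--2090.

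\bibitem{Q} M. Queff\'elec, \emph{Substitution Dynamical Systems---Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\end{thebibliography}

\end{document}
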